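\documentclass[11pt,english]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{proofofclaim}{Proof of claim}
\newcommand*{\QEDclaim}{\hfill\ensuremath{\diamondsuit}}

\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\intt}{int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\surf}{\Sigma}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Surface minors at polynomial face-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em face-width} of a graph embedded in a surface is the least number of times that a non-contractible closed curve meets the graph. Robertson and Seymour proved that large enough face-width forces any given embedded graph $H$ as a surface minor. We prove that face-width $O(|H| \, g \log g)$ suffices, where $g$ is the Euler genus. For a planarizing set of cycles we obtain $O(g \log g)$, improving the exponential bounds of Thomassen and Yu, and we show that $\Omega(g^{1/6})$ is necessary. For $d$ parallel cycles that cut a prescribed number of handles off an orientable surface, we determine the worst-case threshold up to a constant factor: it is of order $d \log g$.
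\end{abstract}

\section{Introduction}

Let $G$ be a graph embedded in a surface $\surf$ of Euler genus $g \ge 1$. Its \emph{face-width} $\fw(G)$ is the least number of times that a non-contractible closed curve meets $G$. Another graph $H$ embedded in $\surf$ is a \emph{surface minor} of $G$ if deletions and contractions, carried out within $\surf$, turn $G$ into the image of $H$ under a homeomorphism of $\surf$. We write $|H| := |V(H)| + |E(H)|$.

How much face-width forces a given $H$? Robertson and Seymour~\cite{RS88} proved that some finite amount does. Their proof gives no explicit value, and explicit but very large bounds for the underlying linkage theorem were found by Geelen, Huynh and Richter~\cite{GHR18}. Linear bounds are known for grids in the torus~\cite{dGS94} and in the projective plane~\cite{GHLS08}. For general surfaces, all bounds that we are aware of are at least exponential in $g$. The difficulty is that the usual proofs remove one handle at a time, and each removal can halve the face-width. Our first result avoids this induction and gives a polynomial bound.

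\begin{theorem} \label{thm:minor}
There is a function $w_{\ref{thm:minor}}(g,m) = O(m \, g \log (2g))$ with the following property. If $G$ and $H$ are embedded in a surface of Euler genus $g \ge 1$, and $\fw(G) \ge w_{\ref{thm:minor}}(g,|H|)$, then $H$ is a surface minor of $G$.
\end{theorem}

The special case that is used most often concerns cutting the surface open. A \emph{planarizing set} is a set of disjoint cycles of $G$ such that cutting $\surf$ along them leaves a sphere with $g$ holes. It has \emph{depth $d$} if, after cutting, each hole is surrounded by $d$ further concentric cycles, all cycles being disjoint, and the $g$ annuli between the holes and their outermost cycles are pairwise disjoint. Thomassen~\cite{Tho93} found planarizing sets in triangulations of orientable surfaces, assuming face-width exponential in $g$. Yu~\cite{Yu97} treated all embedded graphs, under the assumption $\fw(G) \ge 8(2d+1)(2^g-1)$. Our second result replaces the exponential by a nearly linear function.

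\begin{theorem} \label{thm:planarize}
There is a function $w_{\ref{thm:planarize}}(g,d) = O(d \, g \log (2g))$ such that, for all $g, d \ge 1$, every graph embedded in a surface of Euler genus $g$ with face-width at least $w_{\ref{thm:planarize}}(g,d)$ has a planarizing set of depth $d$.
\end{theorem}

A polynomial in $g$ is needed here. In Proposition~\ref{prop:planarize} we give graphs of face-width $\Omega(g^{1/6})$ with no planarizing set at all. We have not determined the right exponent.

Our third result is tight. Suppose that $\surf$ is orientable with $\gamma = g/2$ handles. For $1 \le h < \gamma$, a cycle is \emph{splitting of type $h$} if it separates $\surf$ into a part with $h$ handles and a part with $\gamma - h$ handles. When the type is not prescribed, face-width $O(d)$ gives $d$ disjoint homotopic splitting cycles, by a theorem of Brunet, Mohar and Richter~\cite{BMR96}. Prescribing the type costs a logarithmic factor.

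\begin{theorem} \label{thm:split}
There is a function $w_{\ref{thm:split}}(g,d) = O(d \log g)$ such that every graph embedded in an orientable surface of Euler genus $g \ge 4$ with face-width at least $w_{\ref{thm:split}}(g,d)$ has $d$ disjoint homotopic splitting cycles of any prescribed type.
\end{theorem}

Proposition~\ref{prop:split} gives triangulations that match this bound, for infinitely many $g$ and every $d \ge 1$. Mohar and Thomassen~\cite{MT01} conjectured that every triangulation has splitting cycles of all types. Despr\'e and Lazarus~\cite{DL16} disproved this using complete graphs, which have face-width $3$. The case $d = 1$ of our proposition shows that no constant lower bound on the face-width repairs the conjecture.

Our starting point was the work of Fiorini, Kober, Seweryn, Shantanam and Yuditsky~\cite{FKSSY25} on face covers in graphs without a rooted $K_{2,t}$ minor. They pass from the plane to higher genus through the results of~\cite{GHLS08} and~\cite{Yu97}, and so inherit an exponential face-width assumption, as do many theorems on locally planar graphs. Substituting Theorem~\ref{thm:planarize} for Yu's theorem in their proof lowers that assumption to $O(g \log g)$. Our results concern this topological machinery only. They do not advance the conjecture on integer programs with bounded subdeterminants that motivates~\cite{FKSSY25}.

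All three theorems follow from one transfer theorem, which links face-width to a question about crossings. It says that a graph that can be drawn with few crossings against \emph{every} embedded graph is a surface minor at small face-width, with a loss of only $\log(2g)$. The factor $g$ in Theorem~\ref{thm:minor} comes entirely from Negami's bound on such crossings~\cite{Neg01}. He conjectured that this factor is unnecessary. If that holds for each pair of edges, our proof gives $O(|H| \log(2g))$, which would be optimal by Proposition~\ref{prop:split}.

The paper is organized as follows. Section~\ref{sec:background} collects the known results that we use. Section~\ref{sec:transfer} proves the transfer theorem. Section~\ref{sec:cases} derives Theorems~\ref{thm:minor}, \ref{thm:planarize} and~\ref{thm:split}, together with the two lower bounds.

\section{Background} \label{sec:background}

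\subsection{Graphs on surfaces}

We refer to~\cite{MT01} for standard notions. Graphs are finite and may have loops and parallel edges. Curves and embeddings are piecewise linear, and logarithms are in base $2$. Throughout, $\surf$ is a compact connected surface without boundary, of Euler genus $g \ge 1$. We write $\partial$ for the boundary and $\intt$ for the interior.

The number of times that a curve \emph{meets} a graph is counted along the curve, with multiplicity. A curve is \emph{$G$-normal} if it meets $G$ only in vertices. Any curve whose ends are off $G$ can be made $G$-normal by a homotopy that does not increase this count. The face-width is attained by a simple $G$-normal closed curve. Homotopies of curves with ends, and of walks, keep the ends fixed.

\begin{proposition}[{see \cite[Section 5.5]{MT01}}] \label{prop:nest}
Let $G$ be embedded in $\surf$ with $\fw(G) \ge 2k+4$. Then $G$ has a $2$-connected subgraph of the same face-width whose faces are open disks. For each face $F$ of this subgraph, there are disjoint cycles $C_0, \ldots, C_k$ bounding closed disks $\Delta_0 \subseteq \cdots \subseteq \Delta_k$ with $F \subseteq \Delta_0$.
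\end{proposition}

\subsection{Disks, annuli and arcs}

Consider a graph embedded in a closed annulus, and a minimal set of vertices meeting all paths between the two boundary circles. We use the standard fact that some simple closed curve going around the annulus meets the graph in exactly these vertices.

Disjoint subsets $Z_1, \ldots, Z_n$ of a circle are \emph{cross-free} if no two points of one set alternate with two points of another.

\begin{theorem}[Robertson and Seymour~\cite{RS86}] \label{thm:disk}
Let $G$ be embedded in a closed disk $\Delta$, meeting $\partial \Delta$ only in vertices, and let $Z_1, \ldots, Z_n$ be a cross-free partition of these vertices. Assume that every simple $G$-normal arc across $\Delta$ contains at least as many vertices as there are sets $Z_i$ that meet both closed arcs of $\partial \Delta$ between its ends. Then $G$ has $n$ disjoint trees containing $Z_1, \ldots, Z_n$, respectively.
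\end{theorem}

An \emph{arc system} in a surface with boundary $\Pi$ is a finite family of disjoint simple arcs, each meeting $\partial \Pi$ in exactly its two ends.

\begin{proposition}[Epstein~\cite{Eps66}] \label{prop:isotopy}
Let $\alpha_1, \ldots, \alpha_t$ and $\beta_1, \ldots, \beta_t$ be arc systems in $\Pi$, where $\alpha_i$ and $\beta_i$ have the same ends and are homotopic. Then some homeomorphism of $\Pi$ fixes $\partial \Pi$ pointwise and maps each $\alpha_i$ to $\beta_i$.
\end{proposition}

Epstein proves this for one arc. The general case follows by induction, since the fundamental group of each piece obtained by cutting along an arc injects into that of $\Pi$.

\subsection{Bouquets}

A \emph{bouquet} is a graph with one vertex, embedded in $\surf$.

\begin{definition}
A bouquet $B$ is \emph{$k$-light} if, for every graph $T$ embedded in $\surf$, some homeomorphism of $\surf$ moves $B$ to a position in which neither graph contains a vertex of the other, and each loop of $B$ meets each edge of $T$ at most $k$ times.
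\end{definition}

The \emph{canonical bouquet} has $g$ loops and one face. The boundary of this face reads $a_1 b_1 a_1^{-1} b_1^{-1} a_2 b_2 a_2^{-1} b_2^{-1} \cdots$ if $\surf$ is orientable, and $a_1 a_1 \cdots a_g a_g$ otherwise. A thin neighborhood of the canonical bouquet is a disk with $g$ bands. These are attached either as consecutive interlaced pairs of untwisted bands, or as consecutive twisted bands. The dual of a canonical bouquet is again canonical.

\begin{theorem}[Lazarus \emph{et al.}~\cite{LPVV01}; Fuladi, Hubard and de Mesmay~\cite{FHM22}] \label{thm:canonical}
The canonical bouquet of $\surf$ is $30$-light.
\end{theorem}

The first reference covers orientable surfaces, and the second non-orientable ones.

\section{The transfer theorem} \label{sec:transfer}

Let $H$ be a graph embedded in $\surf$, without isolated vertices. A \emph{hub} for $H$ is a closed disk that contains $V(H)$ in its interior and whose boundary meets each edge in exactly two points, both crossings. Thus $H$ consists of disjoint stars inside the hub, and of an arc system outside it, with one arc per edge. Shrinking the hub to a point gives the \emph{bouquet of the hub}.

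\begin{theorem} \label{thm:transfer}
There is an absolute constant $c_{\ref{thm:transfer}}$ with the following property. Let $G$ and $H$ be embedded in $\surf$. Assume that $H$ has $t \ge 1$ edges and a hub whose bouquet is $k$-light, where $k \ge 1$. If $\fw(G) \ge c_{\ref{thm:transfer}} \, k \, t \log(2g)$, then $H$ is a surface minor of $G$.
\end{theorem}

The proof has three steps. We first find a disk in which $G$ can realize any system of stars. We then encode distances outside this disk by an auxiliary embedded graph $T$. Finally, we draw $H$ with few crossings against $T$, and show that its arcs can be moved onto disjoint paths of $G$.

\subsection{Finding a disk}

\begin{lemma} \label{lem:hole}
Let $s \ge 2$ be an integer, and let $G$ be embedded in $\surf$ with $\fw(G) \ge 12s$. Then there are a subgraph $G'$ of $G$ and a closed disk $\Delta$ such that $\partial \Delta$ meets $G'$ in exactly $s$ points, all of them vertices, and the following hold for $\Pi := \surf - \intt(\Delta)$.
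\begin{enumerate}[(i)]
\item Every simple closed curve in $\Pi$ that meets $G'$ fewer than $s$ times is contractible in $\Pi$.
\item If a curve in $\Pi$ has both ends in $\partial \Pi - G'$ and meets $G'$ exactly $j < s$ times, then it is homotopic in $\Pi$ to a curve in $\partial \Pi$ that meets $G'$ at most $j$ times.
\item For all cross-free non-empty sets $Z_1, \ldots, Z_n$ of vertices on $\partial \Delta$, there are $n$ disjoint trees in $G' \cap \Delta$, the $i$th of which meets $\partial \Delta$ exactly in $Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $G$ by the subgraph given by Proposition~\ref{prop:nest}. Let $N$ be a simple non-contractible closed curve that meets $G$ exactly $\fw(G)$ times, and let $F$ be a face visited by $N$. Take cycles $C_0, \ldots, C_{5s}$ around $F$, with disks $\Delta_0, \ldots, \Delta_{5s}$, as in that proposition.

\begin{claim} \label{claim:surround}
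If a simple closed curve $Q$ bounds a disk containing $\Delta_s$, then $Q$ meets $G$ at least $s$ times.
\end{claim}

\begin{proofofclaim}
The curve $N$ is not contained in this disk. Hence $N$ has an open subarc in the interior of the disk that visits $F$ and has both ends on $Q$. This subarc meets each of $C_0, \ldots, C_{s-1}$. Replacing it by an arc of $Q$ gives a closed curve homotopic to $N$. If $Q$ met $G$ fewer than $s$ times, the new curve would contradict the choice of $N$. \QEDclaim
\end{proofofclaim}

Call a path from $C_s$ to $C_{5s}$ a \emph{ray} if it meets these two cycles only in its ends. By Claim~\ref{claim:surround} and Menger's theorem, $G$ has $s$ disjoint rays. Delete vertices of $C_{3s}$, one at a time, for as long as this is possible while keeping $s$ disjoint rays. Let $G'$ be the resulting graph, and fix $s$ disjoint rays in it.

Every ray meets $C_{3s}$, so some vertex $v$ of $C_{3s}$ survives. By Menger's theorem, $v$ belongs to a set of $s$ vertices meeting all rays of $G'$. This set is minimal, so some simple closed curve $Q$ going around the annulus between $C_s$ and $C_{5s}$ meets $G'$ in exactly these vertices. Let $\Delta$ be the disk in $\Delta_{5s}$ bounded by $Q$. Apart from $v$, the curve $Q$ contains only $s-1$ vertices, so it reaches neither $C_{2s}$ nor $C_{4s}$. Thus $\Delta_{2s} \subseteq \intt(\Delta)$ and $\Delta \subseteq \intt(\Delta_{4s})$. Each of our rays meets $Q$ exactly once, and so has an \emph{inner part} in $\Delta$ and an \emph{outer part} in the annulus $A := \Delta_{5s} - \intt(\Delta)$.

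A curve in $\Pi$ that meets $\Delta_{4s}$, and meets $G'$ fewer than $s$ times, cannot reach $C_{5s}$. It therefore stays in $A$. This applies to a curve as in (ii). Lift it to the universal cover of $A$. For each lifted vertex of $Q$ between the two ends, the lifted curve meets the outer part that starts at this vertex. Hence there are at most $j$ such vertices, which proves (ii).

Next, consider a closed curve as in (i). If it meets $\Delta_{4s}$, then it lies in $A$ and misses one of the outer parts, so it is contractible in $A$. Otherwise it meets $G$ as often as it meets $G'$, and hence bounds a disk in $\surf$. By Claim~\ref{claim:surround}, this disk does not contain $\Delta_{4s}$. It is therefore disjoint from $\Delta_{4s}$ and lies in $\Pi$. This proves (i).

For (iii), delete from $G' \cap \Delta$ the vertices on $Q$ that are not in $Z := Z_1 \cup \cdots \cup Z_n$. We check the hypothesis of Theorem~\ref{thm:disk} for an arc $I$ across $\Delta$. If $I$ meets $\Delta_s$, then it meets $C_s, \ldots, C_{2s}$, and contains more than $s \ge n$ vertices. Otherwise $\Delta_s$ lies on one side of $I$. Then $I$ meets the inner part ending at each vertex of $Z$ on the closed boundary arc of the other side. These inner parts are disjoint, so the hypothesis holds again.
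\end{proof}

\subsection{Shortening closed walks}

The next lemma is the only source of the factor $\log(2g)$. Its proof clusters the vertices using exponentially distributed head starts, as Miller, Peng and Xu~\cite{MPX13} do. Taking the centers on $O(g)$ shortest paths, so that the loss is logarithmic in the genus, is an idea of Lee and Sidiropoulos~\cite{LS10}. Such clusterings are usually analyzed for one path at a time, in expectation. Here we need one clustering that works for all closed walks simultaneously.

\begin{lemma} \label{lem:short}
There is an absolute constant $c_{\ref{lem:short}} \ge 1$ with the following property. Let $\Pi$ be obtained from $\surf$ by removing the interior of a closed disk. Let $R$ be a connected graph embedded in $\Pi$ that meets $\partial \Pi$ only in a vertex $o$. Assume that every cycle of $R$ of length less than $s$ is contractible in $\Pi$. Then there is a graph $T$ embedded in $\Pi$, also meeting $\partial \Pi$ only in the vertex $o$, such that every closed walk of length $\ell$ at $o$ in $R$ is homotopic in $\Pi$ to a closed walk in $T$ of length at most $c_{\ref{lem:short}} \log(2g) \cdot \ell / s$.
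\end{lemma}

\begin{proof}
By adding paths of length at least $s$, we may assume that $R$ is cellularly embedded in $\surf$. Every closed walk of length less than $s$ is contractible in $\Pi$, because it decomposes into short cycles and edges traversed back and forth. Let
\[
L := \lceil 3 \log g \rceil + 19, \qquad h := \lfloor s/(20L) \rfloor, \qquad \rho := hL.
\]
If $h = 0$, then $s = O(\log(2g))$ and $T := R$ works. So we assume $h \ge 1$, in which case $s/40 \le \rho \le s/20$. Distances in this proof are taken in $R$.

Fix a breadth-first spanning tree rooted at $o$. By the tree-cotree decomposition~\cite{Epp03}, there are $g$ further edges which, together with the tree paths from $o$ to their ends, form a subgraph $Z$ such that $\surf - Z$ is an open disk. The removed disk touches $Z$ exactly in $o$, so $\Pi - Z$ is simply connected too. Hence every closed walk that avoids $V(Z)$ is contractible in $\Pi$.

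A \emph{center} is a vertex of $Z$ whose distance from $o$ is divisible by $\rho$. Every vertex of $Z$ is within distance $\rho$ of a center. Since $V(Z)$ is covered by $2g$ shortest paths starting at $o$, a ball of radius $a\rho$ contains at most $2g(2a+1)$ centers.

Suppose that each center $c$ is given an integer $X_c \in \{0, \ldots, L-1\}$. Define its \emph{score} at a vertex $v$ as
\[
\sigma_c(v) := \rho + h X_c - \dist(c,v).
\]
Call $v$ \emph{free} if all scores at $v$ are negative. Otherwise, put $v$ in the \emph{cluster} of the center with the highest score, breaking ties by a fixed order of the centers. No vertex of $Z$ is free. If $v$ is in the cluster of $c$, then $\dist(c,v) < 2\rho$, and the triangle inequality shows that every shortest path from $c$ to $v$ lies in this cluster.

For each pair of centers $p, q$ with $\dist(p,q) \le 5\rho$, allowing $p = q$, fix a shortest path $P_{pq}$.

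\begin{claim} \label{claim:clusters}
The integers $X_c$ can be chosen so that each path $P_{pq}$ meets at most $66L$ clusters.
\end{claim}

\begin{proofofclaim}
Choose the $X_c$ independently, with $\Pr[X_c \ge j] = 2^{-j}$ for all $j \in \Z_{\ge 0}$. Fix $P = P_{pq}$, and let $U$ be the set of centers within distance $2\rho$ of $P$. They are all within distance $7\rho$ of $p$, so $|U| \le 30g$. For $v \in V(P)$, let
\[
\mu(v) := \max \bigl( \{0\} \cup \{\sigma_c(v) : c \in U\} \bigr).
\]
Call $c \in U$ a \emph{winner} if $\sigma_c(v) = \mu(v)$ for some $v \in V(P)$. We say that $P$ \emph{fails} if $X_c \ge L$ for some $c \in U$, or if there are more than $66L$ winners. Suppose that no path fails. Then $X_c < L$ for all centers, so centers outside $U$ have negative scores on $P$, and the conclusion holds.

We now bound the probability that $P$ fails. For $0 \le i \le 5L$, let $v_i$ be the vertex of $P$ at distance $\min\{ih, \dist(p,q)\}$ from $p$. The \emph{profile} is the sequence of integers $a_i := \lceil \mu(v_i)/h \rceil$. Consecutive terms differ by at most $1$. When $X_c < L$ for all $c \in U$, we have $0 \le a_0 \le 2L$, which leaves at most $(2L+1)3^{5L} \le 2^{10L}$ possible profiles.

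Fix one of them. For $c \in U$, let $\theta_c$ be the largest integer such that $\rho + h\theta_c - \dist(c,v_i) \le h a_i$ for all $i$. If this profile occurs, then $X_c \le \theta_c$ for every $c \in U$. If moreover $c$ wins at $v$, choose $v_i$ within distance $h$ of $v$. Then
\[
\sigma_c(v_i) \ge \mu(v) - h \ge \mu(v_i) - 2h > h(a_i - 3),
\]
and therefore $X_c \ge \theta_c - 2$. So all winners belong to $S := \{c \in U : X_c \ge \theta_c - 2\}$. Conditioned on the set $S$, the variables remain independent, and each $c \in S$ satisfies $X_c > \theta_c$ with probability at least $1/8$. Hence the fixed profile occurs with more than $66L$ winners with probability at most $(7/8)^{66L} \le 2^{-11L}$. Altogether, $P$ fails with probability at most
\[
30g \cdot 2^{-L} + 2^{10L} \cdot 2^{-11L} \le 31g \cdot 2^{-L}.
\]

Whether $P$ fails depends only on the variables indexed by $U$. If a path $P_{p'q'}$ shares a variable with $P$, then $p'$ and $q'$ are within distance $14\rho$ of $p$. There are at most $(58g)^2$ such paths, including $P$. Since $e \cdot 31g \cdot 2^{-L} \cdot (58g)^2 < 1$, the Lov\'asz local lemma gives an outcome in which no path fails. \QEDclaim
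\end{proofofclaim}

Fix such a choice. Let $F$ be the spanning forest of $R$ formed by a shortest-path tree from the center in each non-empty cluster, and a spanning tree in each component induced by the free vertices. The \emph{price} of a walk is the least number of steps outside $F$ in a walk homotopic to it in $\Pi$. Price is subadditive under concatenation.

Two kinds of walks have price $0$. The first is a walk on free vertices, since closing it up in $F$ gives a closed walk that avoids $Z$. The second is a walk of length at most $5\rho$ with both ends in one cluster, since closing it up in $F$ gives a closed walk of length at most $9\rho < s$.

Traverse $P_{pq}$ from $p$, and whenever a cluster is reached, skip to the last vertex of the path in that cluster. The skipped subpaths and the remaining runs of free vertices have price $0$. Each of the other edges enters or leaves a cluster, and each cluster is entered and left at most once. So $P_{pq}$ has price at most $132L$.

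Now take a walk of length at most $\rho$ that is not entirely free. Let $u$ and $v$ be its first and last non-free vertices, and let $p$ and $q$ be their centers. Then $\dist(p,q) \le 5\rho$. The subwalk from $u$ to $v$ is homotopic to the walk that follows $F$ to $p$, then $P_{pq}$, and then $F$ to $v$, because the two walks have total length at most $10\rho < s$. Thus every walk of length at most $\rho$ has price at most $132L + 2$.

A closed walk of length $\ell < s$ has price $0$. One of length $\ell \ge s$ is a concatenation of $\lceil \ell/\rho \rceil \le 41\ell/s$ walks of length at most $\rho$, so its price is $O(\log(2g) \cdot \ell/s)$. We obtain $T$ by contracting $F$ within $\Pi$, keeping $o$ in place.
\end{proof}

\subsection{Routing the edges}

It remains to turn a drawing with few crossings into disjoint paths. Results of this kind go back to Schrijver's theorem on disjoint cycles with prescribed homotopies~\cite{Sch91}. We need prescribed ends but can afford some slack, so we give a direct argument, which extends a Lipschitz map into a tree.

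View a tree $\TT$ as a metric space in which each edge is a unit segment. A \emph{cone} with \emph{apex} $z \in \TT$ is a function of the form $y \mapsto a + \dist_\TT(y,z)$, where $a$ is real.

\begin{lemma} \label{lem:cones}
The maximum of finitely many cones is a cone. If two cones differ by at most $\varepsilon$ everywhere, then their apices are at distance at most $\varepsilon$.
\end{lemma}

\begin{proof}
Consider two cones, with constants $a, a'$ and apices $z, z'$. If $|a - a'| \ge \dist_\TT(z,z')$, then one dominates the other. Otherwise they take a common value $a''$ at a point $z''$ between $z$ and $z'$. Both are at most $a'' + \dist_\TT(y,z'')$ at every point $y$. One of them attains this value, since $z''$ lies on the path from $y$ to $z$ or on the path from $y$ to $z'$. This gives the first statement. For the second, comparing the cones at $z$ and at $z'$ yields $\dist_\TT(z,z') + |a - a'| \le \varepsilon$.
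\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $s := \lceil 180 \, c_{\ref{lem:short}} \, k \, t \log(2g) \rceil$. We choose $c_{\ref{thm:transfer}}$ so that $\fw(G) \ge 12s$. Take $G'$, $\Delta$ and $\Pi$ from Lemma~\ref{lem:hole}, and let $J := G' \cap \Pi$. The $s$ vertices on $\partial \Pi$ divide it into open arcs, which we call \emph{segments}. Fix a point $o$ in one segment. Choose $2t$ of the $s$ vertices as \emph{terminals}, with at least three segments between any two consecutive terminals.

\paragraph{The auxiliary graph.}
Let $R$ be the radial graph of $J$ in $\Pi$. It consists of the vertices of $J$ and one new vertex in each face, joined by an edge to every corner of that face. We use $o$ as the new vertex of its face, and push the other vertices of $R$ on $\partial \Pi$ slightly inwards. By Lemma~\ref{lem:hole}(i), every cycle of $R$ of length less than $s$ is contractible in $\Pi$. Let $T$ be the graph given by Lemma~\ref{lem:short}.

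Lemma~\ref{lem:hole}(i) also shows that simple closed curves within a face of $J$, and hence all closed curves within a face, are contractible in $\Pi$. So a closed curve at $o$ that meets $J$ exactly $j$ times is homotopic to a closed walk in $R$ of length at most $2j$.

\paragraph{Positioning $H$.}
Let $B$ be the bouquet of the hub of $H$. Move $B$ so that it avoids $V(T)$, its vertex is off $T$, and each loop meets each edge of $T$ at most $k$ times. We may assume that $B$ avoids $\Delta$, because a homeomorphism fixing $T$ shrinks $\Delta$ into any given neighborhood of $o$.

Take a simple curve in $\Pi$ from $\partial \Delta - \{o\}$ to the vertex of $B$ that avoids $V(T)$ and crosses each edge of $T$ at most once. Follow it until just before it first meets $B$, and then run alongside the loop it meets up to the vertex of $B$. The resulting arc meets $B$ only in that vertex, and meets each edge of $T$ at most $k+1$ times. Pull the vertex of $B$ along this arc into $\Delta$, and expand it to the hub, which now equals $\Delta$. Finally, slide the $2t$ points of $H \cap \partial \Delta$ to the terminals, within a neighborhood of $\partial \Delta - \{o\}$ that avoids $T$.

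We have moved $H$ by a homeomorphism of $\surf$. Now $H \cap \Pi$ is an arc system $\alpha_1, \ldots, \alpha_t$ whose ends are the terminals. Together, these arcs meet each edge of $T$ at most $t(3k+2) \le 5kt$ times. Consequently,
\begin{equation} \label{eq:loops}
\parbox{0.82\textwidth}{a closed curve at $o$ that meets $J$ exactly $j$ times is homotopic in $\Pi$ to one that meets $\alpha_1 \cup \cdots \cup \alpha_t$ at most $5kt \cdot c_{\ref{lem:short}} \log(2g) \cdot 2j/s \le j/18$ times.}
\end{equation}

\paragraph{A map on the boundary.}
Lift $J$, the segments and the arcs $\alpha_i$ to the universal cover of $\Pi$, and write $\tilde J$ for the lift of $J$. The lifted arcs cut the cover into regions. Let $\TT$ be the tree with a vertex for each region and an edge for each lifted arc. For faces $x, y$ of $\tilde J$, let $\delta(x,y)$ be the least number of times that a curve from $x$ to $y$ meets $\tilde J$. We apply $\delta$ to lifted segments through the faces that contain them. Faces of $J$ lift homeomorphically, so every ball for $\delta$ contains finitely many lifted segments. Deck transformations preserve $\delta$ and act on $\TT$ by isometries.

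For a lifted segment $p$, define $f_0(p) \in \TT$ as follows. Start at the vertex of $\TT$ whose region contains $p$. If an end of $p$ is an end of a lifted arc, move a distance $1/3$ along the edge of $\TT$ for that arc. Otherwise, do not move. By the spacing of the terminals, $f_0$ is well defined, and consecutive lifted segments have images at distance at most $1/3$.

\begin{claim} \label{claim:boundary}
All lifted segments $p, q$ satisfy $\dist_\TT(f_0(p), f_0(q)) \le \delta(p,q)/3$.
\end{claim}

\begin{proofofclaim}
Let $j := \delta(p,q)$. If $j < s$, then by Lemma~\ref{lem:hole}(ii) one can go from $p$ to $q$ along the boundary, passing at most $j$ vertices, and the claim follows.

Suppose that $j \ge s$. From each of $p$ and $q$, go along the boundary to a lift of $o$, passing at most $s$ vertices, of which at most $2t$ are terminals. These two lifts of $o$ are joined by a curve that meets $\tilde J$ at most $j + 2s \le 3j$ times. By \eqref{eq:loops}, their regions are at distance at most $j/6$ in $\TT$. Since $j \ge s \ge 180t$, we obtain $\dist_\TT(f_0(p), f_0(q)) \le j/6 + 4t + 2/3 \le j/3$. \QEDclaim
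\end{proofofclaim}

\paragraph{Extending the map to all faces.}
For a face $x$ of $\tilde J$, define a function on $\TT$ by
\[
\psi_x(y) := \sup_p \, \bigl( \dist_\TT(y, f_0(p)) - \delta(x,p)/2 \bigr),
\]
where $p$ ranges over the lifted segments. Fix one of them, say $p_0$. If $\delta(x,p) \ge 5\delta(x,p_0)$, then Claim~\ref{claim:boundary} gives
\[
\dist_\TT(f_0(p_0), f_0(p)) \le \bigl(\delta(x,p_0) + \delta(x,p)\bigr)/3 \le \bigl(\delta(x,p) - \delta(x,p_0)\bigr)/2,
\]
so the term for $p_0$ dominates the term for $p$. Only finitely many terms remain, and $\psi_x$ is a cone by Lemma~\ref{lem:cones}. Let $f(x)$ be its apex.

If $x$ contains $p_0$, then the term for $p_0$ dominates all others, so $f(x) = f_0(p_0)$. The map $f$ commutes with deck transformations. If two faces $x, x'$ are incident to a common vertex, then $|\psi_x - \psi_{x'}| \le 1/2$, and so $\dist_\TT(f(x), f(x')) \le 1/2$.

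For a vertex $v$ of $\tilde J$, let $\TT_v$ be the smallest connected subset of $\TT$ containing $f(x)$ for all faces $x$ incident to $v$. It has diameter at most $1/2$. Hence $\TT_v$ contains the midpoint of at most one edge of $\TT$.

\paragraph{Extracting the paths.}
For each $i$, fix a lift $\tilde\alpha_i$ of $\alpha_i$, and let $m_i$ be the midpoint of its edge in $\TT$. Choose a component of $\TT - \{m_i\}$. Color a face $x$ black if $f(x)$ lies in this component, and white otherwise. Let $E_i$ be the subgraph of $\tilde J$ formed by the edges with a black face on one side and a white face on the other. Each vertex $v$ of $E_i$ satisfies $m_i \in \TT_v$.

Suppose that a deck transformation $\tau$ maps a vertex of $E_i$ to a vertex $v$ of $E_j$. Then $\TT_v$ contains both $\tau(m_i)$ and $m_j$, so $\tau(\tilde\alpha_i) = \tilde\alpha_j$. This forces $i = j$ and $\tau$ to be the identity. Therefore $E_1, \ldots, E_t$ project injectively to disjoint subgraphs of $J$. In particular, they are finite.

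A vertex off the boundary has even degree in $E_i$. A vertex on the boundary has odd degree exactly when the faces containing its two segments have different colors. By the definition of $f_0$, this happens exactly at the two ends of $\tilde\alpha_i$. So $E_i$ contains a path between these ends. Its projection $P_i$ is a path of $J$ homotopic to $\alpha_i$, and $P_1, \ldots, P_t$ are disjoint.

\paragraph{Assembling the minor.}
The stars of $H \cap \Delta$ partition the terminals into cross-free sets. Lemma~\ref{lem:hole}(iii) provides disjoint trees in $G' \cap \Delta$ for these sets. The trees meet the paths $P_i$ only in the terminals. Wherever an internal vertex of some $P_i$ lies on $\partial \Delta$, we push the path slightly off $\Delta$, which does not affect the trees. By Proposition~\ref{prop:isotopy}, a homeomorphism of $\Pi$ fixing the boundary maps each $\alpha_i$ to $P_i$.

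Contracting the trees, within a slight enlargement of $\Delta$, gives disjoint stars that join the paths in the same groups as the stars of $H$. Two systems of disjoint stars in a disk, with the same sets of leaves on the boundary, differ by a homeomorphism fixing the boundary. Hence, after also contracting each $P_i$ to one edge, we obtain a homeomorphic image of $H$.
\end{proof}

\section{The three cases} \label{sec:cases}

In each case we exhibit a light bouquet and apply Theorem~\ref{thm:transfer}.

\subsection{The general case}

The following bound is due to Negami~\cite{Neg01}, with a correction for non-orientable surfaces in~\cite{FHM22}. We include its short derivation from Theorem~\ref{thm:canonical}.

\begin{lemma} \label{lem:negami}
Every bouquet $B$ in $\surf$ is $900g$-light.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:canonical}, there is a canonical bouquet $K$, in general position with $B$, whose loops each meet each loop of $B$ at most $30$ times. Draw the dual $K^*$ with its vertex at the vertex of $B$. Since $B$ avoids the vertex of $K$, it can be pushed into a thin neighborhood of $K^*$, with each loop running through each of the $g$ bands at most $30$ times. Given an embedded graph $T$, apply Theorem~\ref{thm:canonical} to the canonical bouquet $K^*$, and carry $B$ along. Each loop of $B$ then meets each edge of $T$ at most $g \cdot 30 \cdot 30$ times.
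\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
By adding edges, extend $H$ to a connected embedded graph $H'$ with at least one and at most $|H|$ edges. A thin neighborhood of a spanning tree of $H'$ is a disk, which every non-tree edge leaves once. After pushing a short piece of each tree edge out of this disk, we have a hub. Its bouquet is $900g$-light by Lemma~\ref{lem:neg ami_dummy_unused_label_guard}\unskip.
\end{proof}

\noindent
Indeed, with this value of $k$ from Lemma~\ref{lem:negami} and with $t \le |H|$, Theorem~\ref{thm:transfer} shows that $H'$, and hence $H$, is a surface minor of $G$ as soon as $\fw(G) \ge 900 \, c_{\ref{thm:transfer}} \, |H| \, g \log(2g)$.

\subsection{The planarizing case}

We use the fact that a surface minor of maximum degree $2$ can be obtained without contracting anything except edges of its own cycles. Thus it appears in $G$ as a family of disjoint cycles, up to a homeomorphism of $\surf$.

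\begin{proof}[Proof of Theorem~\ref{thm:planarize}]
Consider the disk with $g$ bands around the canonical bouquet. If $\surf$ is orientable, select one band from each interlaced pair, and otherwise select all bands. Closing the selected bands through disjoint parts of the disk gives $g/2$ disjoint annuli, or $g$ disjoint M\"obius strips. Cutting $\surf$ along their core curves leaves a sphere with $g$ holes.

In each annulus, draw the core and $d$ parallel curves on either side of it. In each M\"obius strip, draw the core and the boundaries of $d$ nested M\"obius strips around it. Let $H$ consist of all these curves, with one vertex on each passage through the disk. Then $H$ has at most $(2d+1)g$ edges, and the disk is a hub. The loops of its bouquet are parallel copies of canonical loops, so this bouquet is $30$-light. By Theorem~\ref{thm:transfer}, face-width $O(d \, g \log(2g))$ forces $H$. The corresponding cycles of $G$ give a planarizing set of depth $d$.
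\end{proof}

Our lower bound adapts the counting argument that Guth, Parlier and Young~\cite{GPY11} used for pants decompositions; see also~\cite{CHM15}.

\begin{proposition} \label{prop:planarize}
For all sufficiently large even $g$, there is a graph embedded in the orientable surface of Euler genus $g$ that has face-width $\Omega(g^{1/6})$ and no planarizing set.
\end{proposition}

\begin{proof}
Let $\gamma := g/2$, and orient $\surf$. A \emph{model} is a bouquet in $\surf$ whose faces are all triangles. It has $6\gamma - 3$ edges and $4\gamma - 2$ faces. By a formula of Walsh and Lehman~\cite{WL72}, the number of rooted models up to orientation-preserving homeomorphism is
\[
\frac{2 \, (6\gamma-3)!}{12^\gamma \, \gamma! \, (3\gamma-2)!} \ge \frac{(2\gamma-1)!}{12^\gamma}.
\]
A model has fewer than $12\gamma$ rootings, so there are at least $(c_1 \gamma^2)^\gamma$ models, for an absolute constant $c_1 > 0$.

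Given a model $M$ and an integer $r \ge 3$, divide each face into $r^2$ triangles in the standard way, and let $G(M,r)$ be the dual of the resulting triangulation. Its face-width is $\Omega(r)$. To see this, consider the barycentric coordinates of the barycentric subdivision of $M$. At each point, some coordinate is at least $1/3$, and each coordinate varies by $O(1/r)$ on a small triangle. So a closed curve passing through at most $cr$ small triangles, for a small absolute $c > 0$, stays in the open star of one vertex of the barycentric subdivision. This star is a disk. Thus the triangulation has face-width $\Omega(r)$, and duality preserves face-width.

Suppose that $G(M,r)$ has a planarizing set. Its $\gamma$ cycles avoid the vertex of $M$ and cross $M$ at most $6r\gamma$ times in total. Move these curves by an isotopy that minimizes the number of crossings, still avoiding the vertex. Then each curve crosses $M$, and each of its arcs in a face joins two different sides. We bound the number of models for which such curves exist.

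Cut $\surf$ along the curves, and remove a small disk around the vertex of $M$. This leaves a sphere with $2\gamma + 1$ holes. The edges of $M$ fall into at most $12r\gamma$ fragments, which divide this sphere into pieces. Each face of $M$ contributes one central piece, bounded by three fragments. Every other piece is bounded by two fragments. The graph whose vertices are the pieces and whose edges cross the fragments is therefore a subdivision of a connected cubic plane graph $P$. This graph $P$ has $6\gamma - 3$ edges and one face for each hole.

We can recover $M$ from the following data.
\begin{enumerate}[(i)]
\item The plane graph $P$, and its face $F_0$ that comes from the vertex of $M$. There are $2^{O(\gamma)}$ choices, since the number of plane maps is exponential in the number of edges~\cite{Tut63}.
\item The pairing of the other $2\gamma$ faces, recording which two come from the same curve. There are at most $(2\gamma)^\gamma$ choices.
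\item The length of each edge of $P$ in the subdivision.
\item For each pair of holes, the cyclic shift with which they are glued. If the $i$th curve has $\ell_i$ crossings, there are at most $\prod_i \ell_i \le (6r)^\gamma$ choices.
\end{enumerate}

In (iii), paired faces must have equal length, which imposes $\gamma$ linear equations. These are independent. Indeed, a dependency assigns numbers to the faces, with $0$ on $F_0$, such that the two sides of each edge sum to $0$. As the dual of $P$ is connected, all these numbers vanish. So the lengths are determined by those of $5\gamma - 3$ edges, which can be selected from (i) and (ii) alone. These lengths are positive integers with sum at most $12r\gamma$, leaving at most $\binom{12r\gamma}{5\gamma - 3} \le (7r)^{5\gamma}$ choices.

In total, $G(M,r)$ has a planarizing set for at most $(c_2 r^6 \gamma)^\gamma$ models, where $c_2$ is an absolute constant. For $r := \lfloor (c_1\gamma/(2c_2))^{1/6} \rfloor$, this is less than the number of models.
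\end{proof}

\subsection{The splitting case}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Fix a type $h$. We first show that, for every graph $T$ embedded in $\surf$, some splitting curve of type $h$ avoids $V(T)$ and meets each edge of $T$ at most twice. We may assume that $T$ is cellular.

Call a connected spanning subgraph of the dual of $T$ \emph{good} if a thin neighborhood of it has one boundary component. The tree-cotree decomposition gives a good subgraph whose neighborhood has $\gamma$ handles. Consider a good subgraph whose neighborhood has $j \ge 1$ handles, and delete an edge lying on a cycle. Since $\surf$ is orientable, the neighborhood now has two boundary components. Some remaining edge has one of them on each side. This edge is not a bridge, and deleting it merges the two components. By Euler's formula, we obtain a good subgraph whose neighborhood has $j-1$ handles. Repeating this, we reach $h$ handles, and the boundary of that neighborhood is the required curve.

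Any two splitting curves of the same type differ by a homeomorphism of $\surf$. Hence a bouquet of $d$ parallel splitting loops of type $h$ is $2$-light. It is the bouquet of a hub for the graph $H$ formed by $d$ disjoint parallel splitting curves of type $h$, with one vertex on each. Theorem~\ref{thm:transfer}, with $k = 2$ and $t = d$, completes the proof.
\end{proof}

For the matching lower bound we discretize hyperbolic surfaces, as in~\cite{CHM15}. We use the following known fact. There are a constant $c_0 > 0$ and closed orientable hyperbolic surfaces of arbitrarily large Euler genus $g$ such that
\begin{enumerate}[(a)]
\item every non-contractible closed curve has length at least $c_0 \log g$, and
\item every separating simple closed geodesic has length at least $c_0$ times the area of its smaller side.
\end{enumerate}
The congruence surfaces of Buser and Sarnak~\cite{BS94} satisfy (a). Their first Laplace eigenvalue is bounded away from $0$ (see~\cite{Vig83}), which gives (b) by Buser's inequality~\cite{Bus82}.

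\begin{proposition} \label{prop:split}
There is a constant $c > 0$ such that the following holds for infinitely many $g = 2\gamma$ and all $d \ge 1$. The orientable surface of Euler genus $g$ has a triangulation of face-width at least $c \, d \log g$ that does not contain $d$ disjoint splitting cycles of type $\lfloor \gamma/2 \rfloor$.
\end{proposition}

\begin{proof}
Take a surface as above, with $g$ large in terms of $c_0$. Its area is $A = 4\pi(\gamma - 1)$. Let $\varepsilon := 11/(c_0 d)$, and choose a maximal set of points at pairwise distance at least $\varepsilon$. Let $G$ be a Delaunay triangulation of these points. Its edges are geodesics of length at most $2\varepsilon$, and by (a) it has no loops or parallel edges.

The face-width of a triangulation is the least number of edges in a non-contractible cycle. So (a) gives $\fw(G) \ge c_0 \log g/(2\varepsilon) = c_0^2 \, d \log g / 22$.

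The open disks of radius $\varepsilon/2$ around the vertices are disjoint, and each has area at least $\pi\varepsilon^2/4$. Hence any family of disjoint cycles of $G$ has total hyperbolic length at most
\[
2\varepsilon \, |V(G)| \le \frac{8A}{\pi\varepsilon} < \frac{c_0 d A}{4}.
\]
On the other hand, a splitting cycle of type $\lfloor \gamma/2 \rfloor$ is at least as long as the simple closed geodesic isotopic to it. By the Gauss--Bonnet theorem, each side of this geodesic has area at least $2\pi(2\lfloor \gamma/2 \rfloor - 1) \ge A/4$. By (b), the cycle has length at least $c_0 A/4$. So $G$ has fewer than $d$ disjoint cycles of this type.
\end{proof}

\end{document}
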